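# The Optimal Overhead of Random Linear Coding in Packet Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Random linear coding approaches the min-cut of a lossy packet network when the network is fixed and the message is long. We determine what it guarantees without either assumption. Fix a field $\mathbb F_q$, and suppose that the transmissions that take place have min-cut $M$ and involve $n$ relays. The largest message deliverable with a given error probability, whatever the topology and timing, has $\Psi+O(n^{1/3})$ packets, where

$$\Psi=\sup_{\theta>0}\Big\{\frac{M\theta}{1+\theta}-n\sum_{j\ge1}\frac{\theta}{q^j+\theta}\Big\}.$$

For every message length, the worst-case error probability lies between $e^{-E-O(\sqrt{1+E})}$ and $e^{-E}$, with $E$ explicit. Both results are uniform in $M$ and $n$. We also obtain the exact error exponent for Poisson traffic over a fixed field.

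## 1 Introduction

A basic question about a coded packet network is how much of its min-cut is put to use. A relay that mixes packets at random sometimes sends one that carries nothing new, and these losses build up from relay to relay. The main theorem of Lun's thesis [1, Theorem 2.1] (see also [2]) shows that they vanish in the limit: over any field, random linear coding achieves the multicast capacity of a fixed network as the message length grows. It does not say how long the message must be, or what happens when the network is large.

We answer both questions, with an upper bound for all networks and a matching lower bound for a tandem network.

### 1.1 Coded packet networks

The first error bounds for random linear coding concern acyclic networks without memory. They are due to Ho et al. [3], with refinements by Balli, Yan and Zhang [4] and by Guang and Fu [5]. Networks with memory reduce to this case by expansion in time [6, 7]. In this way Haeupler, Kim and Médard [7] showed that the min-cut is attained exactly, provided that the field grows with the size of the problem.

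For a fixed field, Maymounkov, Harvey and Lun [8] bounded the overhead by a product of the number of routes, their length, and a logarithm. For a binary line of $L$ links and error probability $\varepsilon$, Heidarzadeh and Banihashemi [9] obtained overhead of order $L\log(ML/\varepsilon)$. Van Peski [10] found the limit law for the rank of a random triangular matrix, which corresponds to one relay.

The strongest general tool we know is Haeupler's projection analysis [11], a union bound over linear functionals of the message. It can be used to derive the endpoint $\lambda=\ln q$ of our family of bounds. Section 2.4 shows that this endpoint gives the wrong throughput in large networks.

We borrow several ideas. Auxiliary encoding vectors and the comparison with queues come from [1], and maintaining a basis along disjoint paths comes from [12]. The change of measure in Section 2.2 is the Rains–Emrah–Janjigian–Seppäläinen identity [13, 14], applied to the six-vertex model in [15]. We observe that it needs no planar structure. The passage from the tandem to a Schur measure [16] is a limiting case of Borodin's identity [17, Theorem 4.2]. Our parameters lie outside his hypotheses, so we prove the case we need.

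### 1.2 Network model

A *schedule* is a finite sequence of transmissions, each specified by its sender and the set of nodes that receive it. This covers broadcast, loss and arbitrary timing. A random schedule is assumed independent of the coding coefficients.

There is a source $s$ and a sink $t$. The other nodes are *relays*. A *path* is a subsequence of transmissions in which the first is sent by $s$, each later one is sent by a relay that received the previous one, and the last is received by $t$. The *min-cut* is the largest number of paths with no transmission in common. By Menger's theorem, it is also the least number of transmissions meeting every path. For $M,n\ge1$, let $\mathcal C(M,n)$ be the class of schedules with min-cut at least $M$ and at most $n$ relays.

The *tandem* has nodes $s=0,1,\dots,n,n+1=t$ and runs for $M$ rounds. In each round, the links $(0,1),\dots,(n,n+1)$ each deliver one packet, in that order.

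Throughout, $r=1/q$. The letters $c,C$ denote positive constants that depend only on $q$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

### 1.3 Outline

Section 2 proves the upper bound and states the main theorem. Section 3 treats traffic with average rates and Poisson traffic. The lower bound is proved in the Appendix.

## 2 Coding theorems

### 2.1 Coding scheme

We use the scheme of [1] unchanged. The source holds $K\ge1$ message packets. Each node stores what it receives, and transmits combinations of its stored packets with independent uniform coefficients in $\mathbb F_q$. The *global encoding vector* of a packet expresses it in terms of the message packets. Its *auxiliary encoding vector* expresses it in terms of the packets transmitted by $s$. Let $p_e$ be the probability that the global encoding vectors at $t$ fail to span $\mathbb F_q^K$.

Define

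$$Z(\theta)=\prod_{j\ge1}(1+\theta r^j),\qquad f(\sigma)=M\ln(1+e^\sigma)-n\ln Z(e^\sigma),$$

so that $\Psi=\sup_\sigma f'(\sigma)$, and put

$$\Lambda(\lambda)=\sup_\sigma\{f(\sigma)-f(\sigma-\lambda)\},\qquad E=E(K,M,n)=\max_{0\le\lambda\le\ln q}\{\Lambda(\lambda)-\lambda K\}.$$

### 2.2 Unicast connections

We start with the tandem. The spans of the global encoding vectors at its nodes are nested. If $d_v$ is the dimension at node $v$, a packet from $v$ raises $d_{v+1}$ with probability $1-r^{d_v-d_{v+1}}$.

Picture $d_v-d_{v+1}$ *tokens* in a *reservoir* at $v$, and each round as a *carrier* with room for one token. The carrier obeys the following rule.

> **Token rule.** The carrier adds its token, if it has one, to the reservoir. If the reservoir now holds $m$ tokens, the carrier takes one with probability $1-r^m$, and otherwise leaves empty.

In the tandem the source starts with $K$ tokens, and decoding succeeds exactly when all of them reach $t$.

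Now take any schedule in $\mathcal C(M,n)$ and fix $M$ disjoint paths. Give each path a carrier, initially *full*, and each relay an empty reservoir. Whenever a relay makes a transmission belonging to a path, apply the token rule to that carrier and that reservoir. Let $N$ be the number of carriers that end full.

**Lemma 1.** *This process can be coupled with the code so that $t$ receives at least $N$ linearly independent auxiliary encoding vectors.*

*Proof.* We maintain a basis of the space of auxiliary vectors, $M$ of whose members are the tokens. Initially it is the standard basis, and each carrier holds the vector of the first transmission of its path. Two properties are preserved. A token in a reservoir lies in the span of the vectors received by that relay. A token on a carrier that has started is the vector of the latest transmission of its path.

Suppose that relay $v$ makes a transmission on a path. It has received the previous transmission of that path, so all $m$ pooled tokens lie in its span. Given the past, the new vector is uniform on this span. Its coordinates along those $m$ tokens, in the current basis, are therefore uniform on $\mathbb F_q^m$.

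With probability $1-r^m$ some such coordinate is nonzero. We then replace the corresponding token by the new vector, which leaves a basis, and put the new vector on the carrier. Otherwise the carrier leaves empty. All other transmissions only enlarge the spans. At the end, the tokens on the carriers are independent vectors received by $t$. ∎

The source's coefficients are independent of the auxiliary vectors. Given the latter, the $N$ packets of Lemma 1 have independent uniform global encoding vectors. A union bound over the nonzero vectors of $\mathbb F_q^K$ gives

$$p_e\le\mathbb E\min\{1,q^{K-N}\}\le e^{\lambda K}\,\mathbb E e^{-\lambda N},\qquad 0\le\lambda\le\ln q.\tag{1}$$

The paths may visit the relays in conflicting orders. The next bound does not depend on these orders.

**Lemma 2.** *For all $\theta>0$ and $\tau=e^{-\lambda}\in(0,1]$,*

$$\mathbb E\tau^N\le\Big(\frac{1+\tau\theta}{1+\theta}\Big)^M\Big(\frac{Z(\theta)}{Z(\tau\theta)}\Big)^n.\tag{2}$$

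*Hence $\mathbb Ee^{-\lambda N}\le e^{-\Lambda(\lambda)}$.*

*Proof.* Drive each step by a uniform variable $\omega\in(0,1)$, letting the carrier leave full when $\omega>r^m$. Both the carrier's load and the number of tokens left behind are nondecreasing in $m$, and tokens are conserved. So adding a token to the initial state increases the output by $0$ or $1$. Consequently, any initial state with $X$ tokens in the reservoirs has output $N'\le N+X$.

Write $(r)_m=\prod_{j=1}^m(1-r^j)$. By Euler's identity,

$$\pi_\theta(m)=\frac{\theta^m r^{m(m+1)/2}}{(r)_m\,Z(\theta)},\qquad m\ge0,$$

is a probability distribution. Consider the product measure in which carriers are full with probability $\theta/(1+\theta)$ and reservoirs have law $\pi_\theta$. Given that a carrier and a reservoir hold $m\ge1$ tokens together, the odds that the carrier is full are

$$\theta\pi_\theta(m-1):\pi_\theta(m)=(1-r^m):r^m.$$

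The token rule thus resamples the pair from its conditional law. Every step preserves the product measure.

Now start with these carriers, but with reservoirs of law $\pi_{\tau\theta}$. Then $\mathbb E\tau^N\le\mathbb E\tau^{N'-X}$. Since

$$\tau^{-m}\pi_{\tau\theta}(m)=\pi_\theta(m)\,Z(\theta)/Z(\tau\theta),$$

the right side equals $(Z(\theta)/Z(\tau\theta))^n$ times the mean of $\tau^{N'}$ under the invariant measure. Under that measure $N'$ is binomial with parameters $M$ and $\theta/(1+\theta)$. This proves (2). ∎

Together, (1) and (2) give $p_e\le e^{-E}$. The Appendix shows that the tandem nearly attains this bound.

### 2.3 Multicast connections

The code does not depend on the sink, so the argument applies to each sink in turn, with the other sinks counted as relays. The results are collected in the following theorem.

**Theorem 1.** *Let $q$ be a prime power and $K,M,n\ge1$.*

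*(a) Every schedule in $\mathcal C(M,n)$ has $p_e\le e^{-E(K,M,n)}$. In a multicast on $n+2$ nodes with min-cuts $M_t$, all sinks decode except with probability at most $\sum_te^{-E(K,M_t,n)}$.*

*(b) The tandem has $p_e\ge\exp\big(-E-C\sqrt{1+E}\big)$.*

*(c) If $K\ge\Psi$, the tandem has $1-p_e\le C\exp\big(-c(K-\Psi)/n^{1/3}\big)$.*

**Corollary 2.** *For $0<\varepsilon<1$, let $K^*$ be the largest $K$ for which every schedule in $\mathcal C(M,n)$ has $p_e\le\varepsilon$, or $0$ if there is none. Uniformly in $M$ and $n$,*

$$K^*=\Psi+O_{q,\varepsilon}(n^{1/3}),\qquad M-\Psi=n\log_q(1+M/n)+O_q(n).$$

*Proof.* Part (c) bounds $K^*$ from above. For the lower bound we may assume $\Psi>0$. Then (11) below gives $\Lambda(\lambda)\ge\lambda\Psi-C\lambda^3n$, and we apply (a) with $\lambda=n^{-1/3}\ln2$.

For the second formula, use $\sum_j\theta/(q^j+\theta)=\log_q(1+\theta)+O(1)$ and minimize $M/(1+\theta)+n\log_q(1+\theta)$ over $\theta$. ∎

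*Remark 1.* The scheme attains $(1-o(1))M$ on all schedules if and only if $n=o(M)$. If $n=\kappa M$, it guarantees the fraction $\Psi/M$, which depends only on $q$ and $\kappa$. This fraction is positive exactly when $\kappa<q-1$ (Section A.3).

*Remark 2.* The order $n^{1/3}$ cannot be reduced. If $n\le(q-1)M/2$, then $V\asymp n$ in (11), so $E\le C$ whenever $K\ge\Psi-n^{1/3}$. By (b), no such $K$ is achievable once $\varepsilon$ is below a constant.

### 2.4 An example

Take $\lambda=\ln q$ and $\theta=qM/n$ in (1) and (2). Since $Z(\theta)/Z(r\theta)=1+r\theta$, we obtain

$$p_e\le q^{K-M}\big(e(1+M/n)\big)^n.\tag{3}$$

An overhead of $n\log_q(e(1+M/n))+\log_q(1/\varepsilon)$ packets therefore always suffices.

For large networks, smaller values of $\lambda$ are needed. Let $q=256$ and $n=M\to\infty$. Even with the best $\theta$, the choice $\lambda=\ln q$ certifies only about $0.751M$ packets. The true threshold is $\Psi\approx0.882M$.

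## 3 Error exponents for Poisson traffic

Consider a fixed network, run for time $\Delta$ with $K=\lceil R\Delta\rceil$. As in [1], the transmissions with each given sender and receiver set have an almost sure average rate. A transmission *leaves* a node set $Q$ if its sender is in $Q$ and some receiver is not. The capacity $\Gamma$ is the least rate at which transmissions leave a set containing $s$ but not $t$.

Let $M$ be the min-cut of the resulting schedule, and let $F$ be a set of $M$ transmissions meeting every path. Let $Q$ be the growing set of nodes reached from $s$ without using $F$. It changes at most $n$ times and never contains $t$. While $Q$ is constant, every transmission leaving it belongs to $F$.

Each counting process is uniformly within $o(\Delta)$ of a linear function on $[0,\Delta]$. Hence $M\ge\Gamma\Delta-o(\Delta)$ almost surely, and (3) recovers [1, Theorem 2.1]. For Poisson traffic we can say more.

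**Theorem 3.** *If the counting processes are independent Poisson processes and $0<R<\Gamma$, then*

$$\lim_{\Delta\to\infty}\frac{-\ln p_e}{\Delta}=\begin{cases}\Gamma-R-R\ln(\Gamma/R),&R\ge\Gamma/q,\\ \Gamma(1-1/q)-R\ln q,&R\le\Gamma/q.\end{cases}$$

*Proof.* Divide time into $\lfloor\Delta\rfloor$ unit slots, and record the slot, if any, in which each relay joins $Q$. There are at most $(\Delta+1)^n$ records. For a fixed record, the number of transmissions leaving $Q$ in the unrecorded slots is Poisson with mean at least $\Gamma(\Delta-n-1)$. For the actual record, this number is at most $M$. Thus

$$\mathbb Ex^M\le(\Delta+1)^ne^{-\Gamma(\Delta-n-1)(1-x)},\qquad 0<x\le1.$$

Apply (1) and (2) with $\theta=\Delta$, noting that $Z(\theta)/Z(\tau\theta)\le1+\theta$ for $\tau\ge r$. The exponent is at least $\max_{0\le\lambda\le\ln q}\{\Gamma(1-e^{-\lambda})-\lambda R\}$, which is the stated expression.

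Conversely, the auxiliary vectors at $t$ have rank at most the number $X$ of transmissions leaving a fixed set of rate $\Gamma$. This number is Poisson with mean $\Gamma\Delta$. If $X=k\ge K$, decoding fails with probability at least $q^{K-1-k}$. Take $k=\lceil\Delta\max(R,\Gamma/q)\rceil$ and apply Stirling's formula. ∎

The first expression is stated for all rates in [1, Section 2.3]. That derivation omits the event that innovative packets have dependent global encoding vectors, which dominates when $R<\Gamma/q$.

## 4 Conclusion

The tandem is the worst network for random linear coding, to within $O(n^{1/3})$ packets and $O(\sqrt{1+E})$ in the logarithm of the error probability. We have not proved that it maximizes $p_e$ *exactly* over $\mathcal C(M,n)$ for all $K$, $M$ and $n$. If it does, formula (7) below is the exact worst-case error probability.

## Appendix: Formal arguments for the lower bound

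Here the schedule is the tandem. We express $p_e$ through the holes of a random set of integers, and then estimate the number of holes.

### A.1 An exact formula

Assume $K\le M$. Give carrier $i$ a parameter $x_i\in(0,1)$. On reaching a reservoir with $m$ tokens, it leaves empty with probability $x_ir^m$ if it arrived full, and with probability $r^m$ otherwise. The tandem is the case $x_i=r$.

We may pass all carriers through one reservoir before the next. For $K$-subsets $I,J$ of $\{1,\dots,M\}$, let $b(I)$ be the probability that the source fills exactly the carriers $I$. Let $A_x(I,J)$ be the probability that an initially empty relay turns the set $I$ of full carriers into $J$. All tokens arrive with probability $P(x)=bA_x^n\mathbf 1$. We claim that, for distinct $x_i$,

$$P(x)=(r)_K\sum_{|I|=K}\ \prod_{i\in I,\,j\notin I}\frac{x_j-rx_i}{x_j-x_i}\ \prod_{i\in I}(1-x_i)^n.\tag{4}$$

Consider two consecutive carriers with parameters $x,y$, and put $w=r^m$. Order their states as $00,10,01,11$, with the earlier carrier first and $1$ meaning full. Their transition matrix is

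$$W(x,y)=\begin{pmatrix}w^2&(1-w)w/r&(1-w)w&(1-w)(1-w/r)\\ rxw^2&(1-xw)w&xw(1-rw)&(1-xw)(1-w)\\ yw^2&(1-w)yw/r&w(1-yw)&(1-w)(1-yw/r)\\ rxyw^2&(1-xw)yw&xw(1-ryw)&(1-xw)(1-yw)\end{pmatrix}.$$

With $\beta=(x-y)/(x-ry)$, let

$$\mathsf R=\begin{pmatrix}1&0&0&0\\0&1-r\beta&r\beta&0\\0&\beta&1-\beta&0\\0&0&0&1\end{pmatrix}.$$

Multiplying out and using $(1-r\beta)y=(1-\beta)x$ gives the Yang–Baxter relation $W(x,y)\mathsf R=\mathsf RW(y,x)$.

The final content of the reservoir is fixed by conservation. So if $x'$ is $x$ with two adjacent entries exchanged, and $\mathsf R$ acts on those positions, then $A_x\mathsf R=\mathsf RA_{x'}$. Also $b\mathsf R=b$, by the first row of the relation, and $\mathsf R\mathbf 1=\mathbf 1$. Hence $P$ is symmetric in $x$.

Tokens only move to later carriers, so $A_x$ is triangular, with diagonal entries $\prod_{i\in I}(1-x_i)$. For generic $x$ these are distinct, and

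$$P(x)=\sum_Ic_I(x)\prod_{i\in I}(1-x_i)^n$$

with unique coefficients independent of $n$. By symmetry it suffices to compute $c_{I_0}$ for $I_0=\{1,\dots,K\}$.

The right eigenvector for $I_0$ is the indicator of $I_0$. For the left eigenvector, start from the order $(x_{K+1},\dots,x_M,x_1,\dots,x_K)$, where it is the indicator of the last $K$ positions. Move $x_1,\dots,x_K$ to the front by $K(M-K)$ adjacent exchanges, multiplying by the matrices $\mathsf R$. This gives a left eigenvector $\psi$ of $A_x$ with $\psi\mathbf 1=1$. To reach $I_0$, every exchange must be $01\to10$, so

$$\psi(I_0)=\prod_{i\le K<j}\frac{x_j-x_i}{x_j-rx_i}.$$

Therefore $c_{I_0}=b(I_0)/\psi(I_0)$. Since $b(I_0)=(r)_K$, this proves (4) for generic $x$, and then for all distinct $x_i$ by continuity.

### A.2 Holes

Let $H(x)=\prod_{j\ge0}(1-r^jx)^{-n}=\sum_mh_mx^m$, with $h_m=0$ for $m<0$. Give each set $\xi=\{\xi_1<\dots<\xi_M\}$ of nonnegative integers the weight

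$$\frac{\det(x_i^{\xi_l})\,\det(h_{\xi_l-j})}{\det(x_i^jH(x_i))},\qquad 1\le i,l\le M,\quad 0\le j<M.\tag{5}$$

The weights sum to one by the Cauchy–Binet formula. By the bialternant and Jacobi–Trudi formulas, each is a product of two Schur functions of positive variables, divided by $\prod_iH(x_i)$. They are therefore nonnegative and extend continuously to equal $x_i$. This is a Schur measure.

Cauchy–Binet also shows that $\mathbb E\prod_l(1+\zeta\tau^{\xi_l})$ equals $\det\big(x_i^jH(x_i)+\zeta(\tau x_i)^jH(\tau x_i)\big)$ divided by the denominator of (5). Expand by rows and evaluate the Vandermonde determinants. For the elementary symmetric polynomial $e_k$, this gives

$$\mathbb E\,e_k(\tau^{\xi_1},\dots,\tau^{\xi_M})=\tau^{\binom k2}\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{x_j-\tau x_i}{x_j-x_i}\ \prod_{i\in I}\frac{H(\tau x_i)}{H(x_i)}.\tag{6}$$

Let $\mathcal K$ be an independent random $K$-set of nonnegative integers, taking the value $J$ with probability $(r)_K\,r^{\sum_{j\in J}j-\binom K2}$. Since $H(rx)/H(x)=(1-x)^n$, we may compare (4) with (6) at $\tau=r$, $k=K$. Letting all $x_i\to r$, we find

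$$1-p_e=\Pr(\mathcal K\subset\xi).\tag{7}$$

This also holds for $K>M$, where both sides vanish.

From now on $x_i=r$. Call a nonnegative integer outside $\xi$ a *hole*, and let $U(y)$ be the expected number of holes in $[0,y]$.

**Lemma 3.** *For real $y\ge0$,*

$$p_e\ge c\,q^{-(y-K)^+}\min\{1,U(y)\}.\tag{8}$$

*If $y<K$, then also*

$$1-p_e\le e^{-U(y)}+r^{K-y}.\tag{9}$$

*Proof.* We first show that $\mathbb Ez^{|\xi\cap[0,y]|}$ has only real nonpositive zeros, by a classical count of sign changes. At $x_i=r$, the weight (5) is proportional to $\det(\xi_l^jr^{\xi_l})\det(h_{\xi_l-j})$.

Suppose that $z\notin(-\infty,0]$ is a zero. Put $\chi(m)=z$ for $m\le y$, and $\chi(m)=1$ otherwise. By Cauchy–Binet there is a nonzero complex sequence $g(m)=\sum_{j<M}\alpha_jh_{m-j}$ such that

$$\sum_{m\ge0}\chi(m)g(m)\,r^m\,\Pi(m)=0\quad\text{for all polynomials }\Pi\text{ of degree less than }M.\tag{10}$$

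Multiplying a real power series by $1/(1-r^jx)$ does not increase the number of sign changes of its coefficients. So $\operatorname{Re}(e^{i\phi}g)$ has at most $M-1$ sign changes for every $\phi$.

Averaged over $\phi$, the number of sign changes is $1/\pi$ times the sum of the angles between consecutive nonzero terms. Multiplication by $\chi$ alters at most one of these angles, and by less than $\pi$. Hence, for some $\phi$, the sequence $\operatorname{Re}(e^{i\phi}\chi g)$ is nonzero and has at most $M-1$ sign changes. A real polynomial $\Pi$ with matching signs contradicts (10).

It follows that the number of holes in $[0,y]$ is distributed as a sum of independent Bernoulli variables. The least hole therefore exceeds $y$ with probability at most $e^{-U(y)}$.

Now fix an integer $k\ge0$. If $k<K$ and $k\notin\mathcal K$, at least $K-k$ elements of $\mathcal K$ exceed $k$. Lowering all such elements by one is an injection, so $\Pr(k\notin\mathcal K)\le r^{K-k}$. If $k\ge K$, the single value $\{0,\dots,K-2,k\}$ shows that $\Pr(k\in\mathcal K)\ge c\,r^{k-K}$. Apply these bounds to the least hole and use (7). ∎

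### A.3 The shape of $f$

Write $\theta=e^\sigma$ and $a=a(\sigma)=\theta/(1+\theta)$. Then

$$f''=a(1-a)(M-n\rho),\qquad\rho(\sigma)=(1+\theta)^2\sum_{j\ge1}\frac{r^j}{(1+\theta r^j)^2},$$

and

$$\rho'(\sigma)=2\theta(1+\theta)\sum_{j\ge1}\frac{r^j(1-r^j)}{(1+\theta r^j)^3}.$$

Both sums are $\asymp1/(1+\theta)$. So $\rho\asymp1+\theta$ and $\rho'\asymp\theta$, while $\rho(-\infty)=1/(q-1)$. Also $f'(-\infty)=0$ and $f'\le a\,(M-n/(q-1))$.

If $n\ge(q-1)M$, then $\Psi=E=0$. In this case (b) and (c) are trivial for $M=1$. For $M\ge2$ they follow from the case $n=(q-1)M-1$, where $\Psi\le1$ and $E=0$, because lengthening the tandem can only increase $p_e$.

Assume henceforth that $n<(q-1)M$. Then $f'$ increases to its maximum $\Psi>0$ at the point $\sigma_*$ where $n\rho=M$, and decreases afterwards. Put $a_*=a(\sigma_*)$ and $V=na_*^2\le n$. The estimate for $\rho'$ gives

$$|f''(\sigma)|\asymp V|\sigma-\sigma_*|\qquad\text{for }|\sigma-\sigma_*|\le2\ln q.$$

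For $0<\lambda\le2\ln q$, the maximizer $\sigma_\lambda$ in the definition of $\Lambda$ solves $f'(\sigma_\lambda)=f'(\sigma_\lambda-\lambda)$. These two points lie on opposite sides of $\sigma_*$, each at distance $\asymp\lambda$ from it. Differentiation gives

$$\Lambda'(\lambda)=f'(\sigma_\lambda),\qquad-\frac1{\Lambda''(\lambda)}=\frac1{|f''(\sigma_\lambda)|}+\frac1{f''(\sigma_\lambda-\lambda)}.$$

With $K_\lambda=\Lambda'(\lambda)$ and $E_\lambda=\Lambda(\lambda)-\lambda K_\lambda$, we conclude that

$$K_0=\Psi,\qquad E_0=0,\qquad-\frac{dK_\lambda}{d\lambda}\asymp\lambda V,\qquad\frac{dE_\lambda}{d\lambda}\asymp\lambda^2V.\tag{11}$$

### A.4 The Laplace transform of the holes

Let $Y(\lambda)=\sum_{k\ge0}\Pr(k\notin\xi)e^{-\lambda k}$.

**Lemma 4.** *For $0<\lambda\le2\ln q$,*

$$Y(\lambda)\asymp\frac{e^{-\Lambda(\lambda)}}{\lambda\sqrt{1+\lambda V}}.$$

*Proof.* Put $\tau=e^{-\lambda}$. By (6) with $k=1$ and the residue theorem,

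$$(1-\tau)Y(\lambda)=\frac1{2\pi i}\oint\Big(\frac{r-\tau x}{r-x}\Big)^M\frac{H(\tau x)}{H(x)}\,\frac{dx}x,$$

where the contour encloses $0$ and $r$ and no other poles. Substituting $x=-rz$ and $z=(u-1)/(1-\tau u)$ gives

$$(1-\tau)Y(\lambda)=\frac1{2\pi i}\oint u^{-M}\prod_{j\ge1}g_j(u)^n\,\frac{1-\tau}{1-\tau u}\,\frac{du}{u-1}.$$

The contour is now a circle about $0$ with radius in $(1,1/\tau)$, and

$$g_j(u)=\frac{1+r^jz}{1+\tau r^jz}=\frac{1-r^j}{1-\tau r^j}+\frac{r^j(1-\tau)^2u}{(1-\tau r^j)\big(1-\tau r^j-\tau(1-r^j)u\big)}.$$

Thus $g_j$ is a probability generating function. Its variable is zero with probability at least $1-r$, and is otherwise geometric on $\{1,2,\dots\}$ with ratio at most $\tau$. Let $S$ be the sum of $n$ copies of each of these variables, all independent. Extracting coefficients yields

$$(1-\tau)Y(\lambda)=\mathbb E\tau^{(M-S)^+}.$$

For real $\sigma$, put $u=(1+e^\sigma)/(1+\tau e^\sigma)$ and $\varphi(\sigma)=f(\sigma-\lambda)-f(\sigma)$. Then $u^{-M}\mathbb Eu^S=e^{\varphi(\sigma)}$. Tilting the law of $S$ by $u^S$, we get

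$$(1-\tau)Y(\lambda)=e^{\varphi(\sigma)}\,\tilde{\mathbb E}\,\kappa(S-M),\qquad\kappa(y)=\begin{cases}u^{-y},&y\ge0,\\(\tau u)^{|y|},&y\le0.\end{cases}\tag{12}$$

Since $d\ln u/d\sigma=a(\sigma)-a(\sigma-\lambda)$, the tilted mean of $S$ is $n$ times a weighted average of $\rho$ over $[\sigma-\lambda,\sigma]$.

Take $\sigma=\sigma_\lambda$, so that $\varphi=-\Lambda(\lambda)$ and the tilted mean is $M$. Put $\ell=1/(\lambda(1-a_*))$ and $w=\ell/a_*$. The tilted variance is

$$v^2=\frac{\varphi''(\sigma_\lambda)}{(a(\sigma_\lambda)-a(\sigma_\lambda-\lambda))^2}\asymp n\lambda\ell^2\asymp\lambda Vw^2.$$

The function $\kappa$ decays exponentially, on the scale $\ell$ to the left and on the scale $1/(\lambda a_*)$ to the right. The larger of these scales is $\asymp w$.

Each tilted summand $X$ is zero with probability at least $(1-r)\tau\ge c$. Otherwise it is geometric with ratio at most $\tau u\le1-c/\ell$. Hence $\operatorname{Var}X\ge c\,\tilde{\mathbb E}X^2$ and $\tilde{\mathbb E}|X-\tilde{\mathbb E}X|^3\le C\ell\operatorname{Var}X$. By the Berry–Esseen theorem, the distribution function of $(S-M)/v$ is within $C\ell/v$ of the standard normal one.

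Every interval of length $w$ therefore has probability at most $Cw/v$. Summing over such intervals gives $\tilde{\mathbb E}\kappa\le C\min\{1,w/v\}$. As $1-\tau\asymp\lambda$, this is the upper bound.

For the lower bound, let $B$ be a large constant, and suppose first that $n\lambda$ is so large that $v\ge B\ell$. Take the interval of length $\min\{v,Bw\}$ adjacent to $M$, on the side where $\kappa$ decays more slowly. Its normal probability is at least twice the total Berry–Esseen error, and $\kappa(S-M)\ge c$ on it. So $\tilde{\mathbb E}\kappa\ge c\min\{1,w/v\}$, as required.

In the remaining case $n\lambda\le C$, and it suffices to show $(1-\tau)Y\ge ce^{-\Lambda}$. Let $\eta$ be a small constant.

- If $M\le2n/\eta$, then $(1-\tau)Y\ge\tau^M\ge c$, and $\Lambda\ge0$.
- Otherwise, use (12) with $1+e^\sigma=\eta M/n$. The tilted mean is at most $n\rho(\sigma)\le M/2$, so $S\le M$ with probability at least $1/2$. On that event $\kappa\ge(\tau u)^M\ge e^{-Cn\lambda/\eta}\ge c$. Finally, $\varphi(\sigma)\ge-\Lambda$. ∎

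### A.5 Proof of Theorem 1(b) and (c)

For $0<\lambda\le\ln q$, consider the probability distribution $\nu(k)=\Pr(k\notin\xi)e^{-\lambda k}/Y(\lambda)$. Take $\eta=\pm\lambda/(2\sqrt{1+\lambda^3V})$. By Lemma 4 and (11),

$$\sum_k\nu(k)e^{\eta(k-K_\lambda)}=e^{-\eta K_\lambda}\frac{Y(\lambda-\eta)}{Y(\lambda)}\le Ce^{C\eta^2\lambda V}\le C.$$

By Markov's inequality, at least half of $\nu$ lies within distance $D_\lambda=C\sqrt{1+\lambda^3V}/\lambda$ of $K_\lambda$. Since $E_\lambda\asymp\lambda^3V$, it follows that

$$U(K_\lambda+D_\lambda)\ge\tfrac12Y(\lambda)e^{\lambda(K_\lambda-D_\lambda)}\ge\frac{c\,\exp\big(-E_\lambda-C\sqrt{1+E_\lambda}\big)}{\sqrt{\lambda^2+\lambda^3V}}.\tag{13}$$

*Part (c).* Write $K=\Psi+dn^{1/3}$ and let $B$ be a large constant. We may assume $d\ge2B$. Take $\lambda=B/(dn^{1/3})$. Then $\lambda^3V\le(B/d)^3\le1$, and $y=K_\lambda+D_\lambda\le K-d/2$. By (13), $U(y)\ge cd$. Now (9) gives $1-p_e\le e^{-cd}+r^{d/2}$.

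*Part (b).* Let $\lambda_0$ attain the maximum defining $E$. By concavity of $\Lambda$,

$$E=E_{\lambda_0}+(K_{\lambda_0}-K)^+\ln q.\tag{14}$$

For a large constant $B$, put

$$\gamma_0=\lambda_0V^{1/3},\qquad\gamma_1=\gamma_0+\frac B{\sqrt{1+\gamma_0}},\qquad\lambda=\min\{\gamma_1V^{-1/3},\ln q\}.$$

Then $\gamma_1\ge\max\{1,\gamma_0\}$. By (11),

$$E_\lambda-E_{\lambda_0}\le C(\gamma_1^3-\gamma_0^3)\le C(1+\gamma_0)^{3/2}\le C\sqrt{1+E}.$$

Let $y=K_\lambda+D_\lambda$. From (13) we obtain

$$U(y)\ge\exp\big(-E_{\lambda_0}-C\sqrt{1+E}\big).$$

It remains to locate $y$. If $\lambda<\ln q$, then (11) gives

$$K_{\lambda_0}-K_\lambda\ge cV^{1/3}(\gamma_1^2-\gamma_0^2)\ge cBV^{1/3}\sqrt{\gamma_1},\qquad D_\lambda\le CV^{1/3}\sqrt{\gamma_1},$$

with these two constants independent of $B$. So $y\le K_{\lambda_0}$ once $B$ is large enough. If $\lambda=\ln q$, then $y\le K_{\lambda_0}+D_\lambda$ and $D_\lambda\le C\sqrt{1+E}$. In both cases,

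$$(y-K)^+\le(K_{\lambda_0}-K)^++C\sqrt{1+E}.$$

Substituting these bounds into (8) and using (14) proves (b). ∎

## References

1. D. S. Lun, *Efficient Operation of Coded Packet Networks*, Ph.D. thesis, MIT, 2006. arXiv:cs/0605067.
2. D. S. Lun, M. Médard, R. Koetter, M. Effros, "On coding for reliable communication over packet networks," *Physical Communication* 1, 2008.
3. T. Ho, M. Médard, R. Koetter, D. Karger, M. Effros, J. Shi, B. Leong, "A random linear network coding approach to multicast," *IEEE Trans. Inf. Theory* 52, 2006.
4. H. Balli, X. Yan, Z. Zhang, "On randomized linear network codes and their error correction capabilities," *IEEE Trans. Inf. Theory* 55, 2009.
5. X. Guang, F.-W. Fu, "The failure probability at sink node of random linear network coding," arXiv:1010.1899.
6. Y. Wu, "A trellis connectivity analysis of random linear network coding with buffering," *Proc. ISIT*, 2006.
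7. B. Haeupler, M. Kim, M. Médard, "Optimality of network coding in packet networks," arXiv:1102.3569.
8. P. Maymounkov, N. Harvey, D. S. Lun, "Methods for efficient network coding," *Proc. Allerton*, 2006.
9. A. Heidarzadeh, A. H. Banihashemi, "How fast can dense codes achieve the min-cut capacity of line networks?" arXiv:1202.0343. See also arXiv:1105.5736.
10. R. Van Peski, "The rank of a random triangular matrix over $\mathbb F_q$," arXiv:2407.19578.
11. B. Haeupler, "Analyzing network coding gossip made easy," *Proc. STOC*, 2011. arXiv:1010.0558.
12. S. Jaggi, P. Sanders, P. Chou, M. Effros, S. Egner, K. Jain, L. Tolhuizen, "Polynomial time algorithms for multicast network code construction," *IEEE Trans. Inf. Theory* 51, 2005.
13. E. Rains, "A mean identity for longest increasing subsequence problems," preprint, 2000.
14. E. Emrah, C. Janjigian, T. Seppäläinen, "Right-tail moderate deviations in the exponential last-passage percolation," arXiv:2004.04285.
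15. B. Landon, P. Sosoe, "Tail estimates for the stationary stochastic six vertex model and ASEP," arXiv:2308.16812.
16. A. Okounkov, "Infinite wedge and random partitions," *Selecta Math.* 7, 2001.
17. A. Borodin, "Stochastic higher spin six vertex model and Macdonald measures," arXiv:1608.01553.
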